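\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}

\title[Products of two spaces]{$\delta$-strongly compact cardinals and products of two spaces}
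\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{collectionwise Hausdorff, countably tight, $\delta$-strongly compact cardinal, Fr\'echet-Urysohn space, Lindel\"of space, sequential fan}
\subjclass[2020]{Primary 03E55, 54A25; Secondary 03E50, 54B10, 54D20}

\begin{document}

\begin{abstract}
We prove in ZFC that a cardinal $\ka$ is $\om_1$-strongly compact if and only if the product of any two countably tight spaces has tightness at most $\ka$, and we characterize $\delta$-strong compactness in the same way. Usuba obtained the first equivalence in the Cohen extension, and asked whether it holds in ZFC and whether it holds for Fr\'echet-Urysohn spaces. We show that the Fr\'echet-Urysohn version follows from CH, and that it can fail. The proof shows that CH yields a first countable non-metrizable space all of whose subspaces of size $\le\om_1$ are metrizable. Finally, we construct in ZFC two regular Lindel\"of spaces whose product has a closed discrete subset of size $2^{2^\om}$.
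\end{abstract}
\maketitle

\section{Introduction}
The following weakening of strong compactness is due to Bagaria and Magidor.

\begin{define}[\cite{BM1,BM2}]
Given uncountable cardinals $\delta\le\ka$, we call $\ka$ \emph{$\delta$-strongly compact} when each $\ka$-complete filter, over any set, is contained in a $\delta$-complete ultrafilter.
\end{define}

These cardinals bound several cardinal functions of product spaces. Our subject is whether the bounds are sharp when there are only two factors.

We begin with tightness. Call a space $X$ \emph{${<}\mu$-tight} if every point in the closure of a set $A\subseteq X$ is in the closure of a subset of $A$ of size $<\mu$. Thus the tightness $t(X)$ is at most $\mu$ exactly when $X$ is ${<}\mu^+$-tight, and \emph{countably tight} means ${<}\om_1$-tight. Usuba \cite[Theorems 1.4 and 1.5]{U} showed that an $\om_1$-strongly compact cardinal bounds $t(X\times Y)$ for all countably tight $X$ and $Y$, and that after a Cohen real is added, every such bound is $\om_1$-strongly compact. He asked whether the forcing can be dispensed with, and what happens for Fr\'echet-Urysohn spaces \cite[Question 4.8]{U}. We answer both parts. Our first theorem removes the forcing, and it applies to every $\delta$.

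\begin{thm}\label{main}
For uncountable cardinals $\delta\le\ka$, the following are equivalent:
\begin{enumerate}
\item $\ka$ is $\delta$-strongly compact.
\item The product of any two ${<}\delta$-tight spaces is ${<}\ka$-tight.
\item $t(X^2)\le\ka$ for every ${<}\delta$-tight $T_1$ space $X$ with only one non-isolated point.
\end{enumerate}
\end{thm}

The spaces in (3) are zero-dimensional and paracompact. In particular, ZFC proves that the least $\om_1$-strongly compact cardinal equals
\[
\sup\{t(X\times Y)\mid X,Y\text{ are countably tight Tychonoff spaces}\},
\]
and that these values are unbounded if there is no such cardinal.

The Fr\'echet-Urysohn case is tied to two old reflection problems. A space is \emph{collectionwise Hausdorff} (cwH) if the points of every closed discrete set have pairwise disjoint neighborhoods. It is \emph{${<}\ka$-cwH} if this holds for closed discrete sets of size $<\ka$. Fleissner asked for a ZFC example of a first countable ${<}\om_2$-cwH space which is not cwH (see \cite[Questions 1 and 2]{LL}). Hamburger asked whether a first countable space must be metrizable if all its subspaces of size $\le\om_1$ are (see \cite{HJ2}). Gruenhage and Tamano translated Fleissner's problem into one about the tightness of the square of the sequential fan $S(\theta)$; see \cite[Theorem 1]{LL}. Examples have been built from non-reflecting stationary sets, from square principles and from Kurepa trees \cite{EGKTT,HJ2,Ko,LL}. These hypotheses fail when a supercompact cardinal is L\'evy-collapsed to $\om_2$, and partial reflection theorems hold in that model \cite{LL}. We show that under the Continuum Hypothesis (CH), full reflection occurs only at $\om_1$-strongly compact cardinals.

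\begin{thm}\label{frechet}
Assume CH. For an uncountable cardinal $\ka$, the following are equivalent:
\begin{enumerate}
\item $\ka$ is $\om_1$-strongly compact.
\item $t(X\times Y)\le\ka$ for all Fr\'echet-Urysohn spaces $X$ and $Y$.
\item $t(S(\theta)^2)\le\ka$ for every cardinal $\theta$.
\item Every first countable regular $T_1$ space which is ${<}\ka$-cwH is cwH.
\item A first countable regular $T_1$ space is metrizable whenever all its subspaces of size $<\ka$ are metrizable.
\end{enumerate}
\end{thm}

The implication (1) $\Rightarrow$ (5) is a ZFC theorem of Bagaria and Magidor \cite{BM2}. What is new is that each of (2)--(5) implies (1). At $\om_2$ we obtain examples of the least possible size.

\begin{thm}\label{omega2}
Assume CH. Then $t(S(\om_2)^2)=\om_2$. Moreover, there is a first countable zero-dimensional $T_1$ space of size $\om_2$ which is ${<}\om_2$-cwH but not cwH, and whose subspaces of size $\le\om_1$ are all metrizable.
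\end{thm}

CH cannot simply be dropped from Theorem \ref{frechet}.

\begin{thm}\label{random}
Suppose $\ka$ is $\om_1$-strongly compact, and let $V[G]$ be obtained by adding $\ka$ random reals. In $V[G]$, the product of any two sequential spaces is ${<}\ka$-tight, although $\ka\le 2^\om$ and $\ka$ is not $\om_1$-strongly compact.
\end{thm}

Fr\'echet-Urysohn spaces are sequential. So the second part of Usuba's question is independent of ZFC, provided an $\om_1$-strongly compact cardinal is consistent.

Our last two results concern covering properties. A space is \emph{$\mu$-Lindel\"of} (\emph{weakly $\mu$-Lindel\"of}) if each open cover has a subfamily of size $<\mu$ whose union is the whole space (is dense). By \cite[Theorem 1.3]{U}, which extends the case $\delta=\om_1$ from \cite{BM2}, $\ka$ is $\delta$-strongly compact exactly when all products of $\delta$-Lindel\"of spaces are $\ka$-Lindel\"of. The products used there have at least $2^\ka$ factors. Hajnal and Juh\'asz \cite{HJ1} showed that a product of two weakly Lindel\"of spaces need not be weakly Lindel\"of. For this weaker property, two factors already give a characterization.

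\begin{thm}\label{weak}
Let $\delta\le\ka$ be uncountable cardinals. Then $\ka$ is $\delta$-strongly compact if and only if the product of any two weakly $\delta$-Lindel\"of Tychonoff spaces is weakly $\ka$-Lindel\"of.
\end{thm}

For two Lindel\"of spaces, it is a well-known problem whether ZFC gives a product of Lindel\"of degree greater than $2^\om$; see \cite[Problem 7.1]{T} and \cite[Question 1.1]{U2}. Consistent examples were found by Shelah \cite{Sh}, Gorelic \cite{G} and Usuba \cite{U1,U2}. We give one in ZFC.

\begin{thm}\label{lindelof}
There are zero-dimensional $T_1$ Lindel\"of spaces $X_0$ and $X_1$ such that $X_0\times X_1$ has a closed discrete subset of size $2^{2^\om}$.
\end{thm}

We close the introduction with notation and known results. All filters are proper. If $F$ is a filter over $S$, a set $x\subseteq S$ is \emph{$F$-null} if $S\setminus x\in F$. We write $\p_\ka A$ for the set of subsets of $A$ of size $<\ka$. An ultrafilter over $\p_\ka A$ is \emph{fine} if it contains $\{s\mid a\in s\}$ for each $a\in A$. The space $\beta S$ consists of all ultrafilters over $S$, the points of $S$ being identified with the principal ones. The closure of $x\subseteq S$ in $\beta S$ is the compact open set $\overline{x}=\{u\mid x\in u\}$.

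\begin{fact}[\cite{BM1,BM2}; for (1)--(3) see also \cite{U}]\label{facts}
Let $\ka$ be $\delta$-strongly compact.
\begin{enumerate}
\item If $\size{A}\ge\ka$, then $\p_\ka A$ carries a $\delta$-complete fine ultrafilter.
\item The least $\delta$-strongly compact cardinal is a limit cardinal.
\item Some cardinal $\le\ka$ is measurable.
\item Every first countable non-metrizable space has a non-metrizable subspace of size $<\ka$.
\end{enumerate}
\end{fact}

Every cardinal above a $\delta$-strongly compact cardinal is $\delta$-strongly compact. Hence by (2), if $\ka^+$ is $\delta$-strongly compact then so is $\ka$.

\section{On the tightness of squares}
This section is devoted to Theorem \ref{main}. The examples in \cite{U} are function spaces over Lindel\"of spaces. We work instead with a refinement of the Cantor cube.

\begin{define}
Let $S$ be an infinite set and $\delta$ an uncountable cardinal. A \emph{transversal} of a family $H\subseteq\p(S)$ is a subset of $S$ which meets every member of $H$. The family $H$ is \emph{$\delta$-thin} if each of its subfamilies of size $<\delta$ has a finite transversal.

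The space $X(S,\delta)$ has underlying set $\p(S)$. All points other than $\emptyset$ are isolated, and a set $N$ with $\emptyset\in N$ is open if and only if $\p(S)\setminus N$ is $\delta$-thin.
\end{define}

The $\delta$-thin families are closed under subsets and finite unions, and $\{x\}$ is $\delta$-thin for $x\ne\emptyset$. So $X(S,\delta)$ is a $T_1$ space. The family of all singletons is not $\delta$-thin, so $\emptyset$ is not isolated.

\begin{lemma}
$X(S,\delta)$ is ${<}\delta$-tight.
\end{lemma}
\begin{proof}
If $\emptyset\in\overline{A}\setminus A$, then $A$ is not $\delta$-thin. Take $B\subseteq A$ of size $<\delta$ without a finite transversal. Then $B$ is not $\delta$-thin either, and so $\emptyset\in\overline{B}$.
\end{proof}

\begin{lemma}\label{thin}
Every $\delta$-thin family $H$ is contained in the union of finitely many ultrafilters over $S$.
\end{lemma}
\begin{proof}
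There is a positive integer $k$ such that every finite subfamily of $H$ has a transversal of size $\le k$. Otherwise we could choose a counterexample for each $k$, and their union would be a countable subfamily with no finite transversal. It follows that the sets
\[
x^*=\{\seq{s_0,\dotsc,s_{k-1}}\in S^k\mid s_i\in x\text{ for some }i<k\}\qquad(x\in H)
\]
have the finite intersection property. Extend them to an ultrafilter $W$ over $S^k$, and let $U_i$ be the image of $W$ under the $i$-th projection. If $x\in H$, then $x^*\in W$, and hence $x\in U_i$ for some $i<k$.
\end{proof}

\begin{prop}\label{lower}
Let $F$ be a $\ka$-complete filter over $S$ which is contained in no $\delta$-complete ultrafilter. Then $X(S,\delta)^2$ is not ${<}\ka$-tight.
\end{prop}
\begin{proof}
Put
\[
A=\{\seq{x,y}\in\p(S)^2\mid x\cup y\in F\}.
\]
If $B\subseteq A$ has size $<\ka$, there is $s\in S$ which lies in $x\cup y$ for all $\seq{x,y}\in B$. The set $\{x\mid s\notin x\}$ is a neighborhood of $\emptyset$, and its square misses $B$. Thus it suffices to prove that $\seq{\emptyset,\emptyset}\in\overline{A}$.

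Assume that $N$ is an open neighborhood of $\emptyset$ with $N^2\cap A=\emptyset$, and let $H=\p(S)\setminus N$. By Lemma \ref{thin} there are ultrafilters $U_0,\dotsc,U_{k-1}$ whose union contains $H$. For each $i$, either $U_i$ contains an $F$-null set, or $S$ has a partition into fewer than $\delta$ pieces none of which is in $U_i$. Take the union of these null sets and the common refinement of these partitions. We obtain an $F$-null set $z$ and a partition $\calA$ of $S\setminus z$ such that $\size{\calA}<\delta$ and no member of $\calA$ belongs to any $U_i$.

Let $a\subseteq\calA$ be finite. Then $\bigcup a$ belongs to no $U_i$, so $\bigcup a\in N$. Put $y_a=\bigcup(\calA\setminus a)$. Since $y_a\cup\bigcup a=S\setminus z\in F$, we must have $y_a\in H$. There are fewer than $\delta$ sets $y_a$, and every finite subset of $S$ is disjoint from one of them. So $H$ is not $\delta$-thin, a contradiction.
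\end{proof}

The upper bound is proved as in \cite[Lemma 4.1 and Proposition 4.2]{U}, where $\delta=\om_1$.

\begin{prop}\label{upper}
If $\ka$ is $\delta$-strongly compact and $X$, $Y$ are ${<}\delta$-tight, then $X\times Y$ is ${<}\ka$-tight.
\end{prop}
\begin{proof}
Let $A\subseteq X\times Y$ have size $\ge\ka$, and suppose that $\seq{p,q}$ is in the closure of no $s\in\p_\ka A$. For each such $s$ choose open sets $O_s\ni p$ and $P_s\ni q$ with $(O_s\times P_s)\cap s=\emptyset$. Fix a $\delta$-complete fine ultrafilter $U$ over $\p_\ka A$, and let
\[
O=\{x\mid\{s\mid x\in O_s\}\in U\},\qquad P=\{y\mid\{s\mid y\in P_s\}\in U\}.
\]
If $B\subseteq X\setminus O$ has size $<\delta$, then some $O_s$ misses $B$, so $p\notin\overline{B}$. Hence $O$ is a neighborhood of $p$. Likewise $P$ is a neighborhood of $q$. If $a\in A\cap(O\times P)$, then $a\in(O_s\times P_s)\cap s$ for $U$-almost all $s$, which is impossible. Therefore $\seq{p,q}\notin\overline{A}$.
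\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{upper} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is clear. Under (3), every $X(S,\delta)^2$ is ${<}\ka^+$-tight. By Proposition \ref{lower}, $\ka^+$ is $\delta$-strongly compact, and hence so is $\ka$.
\end{proof}

\section{On Fr\'echet-Urysohn spaces}
Here we establish Theorems \ref{frechet}, \ref{omega2} and \ref{random}. For a set $\Theta$, the \emph{sequential fan} $S(\Theta)$ is the space $(\Theta\times\om)\cup\{\infty\}$ in which the points of $\Theta\times\om$ are isolated and the sets
\[
V_\varphi=\{\infty\}\cup\{\seq{f,n}\mid n\ge\varphi(f)\}\qquad(\varphi:\Theta\to\om)
\]
form a base at $\infty$. It is Fr\'echet-Urysohn. We abbreviate $\{s\mid f(s)\le n\}$ to $\{f\le n\}$, and similarly for other conditions.

To control the size of our examples, we count the functions needed to witness that a filter has no $\sigma$-complete ultrafilter extension.

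\begin{define}
Let $F$ be a filter over $S$. A \emph{test family} for $F$ is a set $\calH$ of functions from $S$ to $\om+1$ such that:
\begin{enumerate}
\item $\{h=\om\}$ is $F$-null for every $h\in\calH$.
\item For every ultrafilter $U$ over $S$, there is $h\in\calH$ with $\{h\ge k\}\in U$ for all $k<\om$.
\end{enumerate}
\end{define}

\begin{lemma}\label{test}
\begin{enumerate}
\item A filter which is contained in no $\sigma$-complete ultrafilter has a test family.
\item The filter of co-bounded subsets of $\om_2$ has a test family of size $\om_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If an ultrafilter $U$ contains a null set $z$, use the function which is $\om$ on $z$ and $0$ elsewhere. Otherwise $U$ extends the filter, so it is not $\sigma$-complete. Then use any $h:S\to\om$ which is constant on no member of $U$.

(2) This is Ulam's classical argument. Fix injections $e_\xi:\xi\to\om$ for $\xi<\om_1$ and $d_s:s\to\om_1$ for $s<\om_2$. For $\alpha<\om_2$, let $\pi_\alpha(s)=d_s(\alpha)$ if $s>\alpha$, and $\pi_\alpha(s)=0$ otherwise. For $\gamma<\om_1$, let $g_\gamma(\xi)=e_\xi(\gamma)$ if $\xi>\gamma$, and $g_\gamma(\xi)=e_{\gamma+1}(\xi)$ otherwise. Let $\calH$ consist of all $g_\gamma\circ\pi_\alpha$, together with the functions which are $\om$ on some $\beta<\om_2$ and $0$ elsewhere.

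Suppose that $U$ violates the second requirement on a test family. Then $U$ contains no bounded set, and each $g_\gamma\circ\pi_\alpha$ has a constant value $n(\alpha,\gamma)$ on a set in $U$. Given $\alpha$, choose $\gamma<\gamma'$ with $n(\alpha,\gamma)=n(\alpha,\gamma')$. The $e_\xi$ are injective, so $\{\pi_\alpha\le\gamma'\}\in U$. Since $g_{\gamma'}$ is injective on $\gamma'+1$, the function $\pi_\alpha$ has a constant value $\xi_\alpha$ on a set in $U$. As the $d_s$ are injective, $\alpha\mapsto\xi_\alpha$ is an injection of $\om_2$ into $\om_1$, which is absurd.
\end{proof}

The next proposition is the core of the section. We use the injections $e_\xi$, familiar from the fact that $S(\om_1)^2$ is not countably tight (see \cite{EGKTT}), on many partitions of $S$ into $\om_1$ pieces. The difficulty is to make different partitions cohere, and this is done by well-ordering them.

\begin{prop}\label{key}
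Assume CH. Let $\theta$ be an infinite cardinal, and let $F$ be a filter over $S$ with a test family $\calH$ of size $\le\theta$. Then there is $\Theta\subseteq{}^S\om$ of size $\le\theta^\om$ with the following property:
\begin{itemize}
\item[$(*)$] For every $\varphi:\Theta\to\om$ there are distinct $f,g\in\Theta$ such that $\{f\le\varphi(f)\}\cap\{g\le\varphi(g)\}$ is $F$-null.
\end{itemize}
\end{prop}
\begin{proof}
Take a large regular $\chi$ and $N\prec H(\chi)$ such that $\size{N}=\theta^\om$, $\calH\cup\{S\}\cup\om_1\subseteq N$, and every countable subset of $N$ belongs to $N$. Fix in $N$ a well-ordering $\lhd$ of ${}^S\om_1$ and a sequence of injections $e_\xi:\xi\to\om$ $(\xi<\om_1)$. We verify $(*)$ for $\Theta=N\cap{}^S\om$. Let $\varphi:\Theta\to\om$ be given.

Let $\calC$ be the club of all $M\in[N]^\om$ for which $\delta_M=M\cap\om_1$ is an ordinal. For $M\in\calC$, the map $s\mapsto\seq{\pi(s)\mid\pi\in M\cap{}^S\om_1}$ takes at most $\om_1^\om=\om_1$ values. (This is the only use of CH.) So there is $\pi_M:S\to\om_1$ such that
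\begin{equation}\label{refine}
\pi_M(s)=\pi_M(t)\ \Longrightarrow\ \pi(s)=\pi(t)\text{ for all }\pi\in M\cap{}^S\om_1.
\end{equation}
Since $M\in N$, we can take $\pi_M\in N$.

For $s\in S$, let $\rho$ be the $\lhd$-least $\pi\in M\cap{}^S\om_1$ with $\pi(s)\ge\delta_M$. If there is no such $\pi$, let $\rho=\pi_M$. We call
\[
\ell_M(s)=\seq{\rho,\rho(s)}
\]
the \emph{$M$-label} of $s$, and $\rho(s)$ the \emph{height} of this label. For $\gamma<\om_1$, only countably many values of $\ell_M$ have height $\le\gamma$. Fix an injection $c_{M,\gamma}$ from the set of these values into $\om$. Writing $\xi$ for the height of $\ell_M(s)$, define
\[
f_{M,\gamma}(s)=
\begin{cases}
c_{M,\gamma}(\ell_M(s)) & \text{if }\xi\le\gamma,\\
e_\xi(\gamma) & \text{if }\xi>\gamma.
\end{cases}
\]
All the parameters of this definition are in $N$, so $f_{M,\gamma}\in\Theta$.

For each $M$, choose $n_M$ such that $\varphi(f_{M,\gamma})=n_M$ for uncountably many $\gamma$. Let $b_{M,\gamma}$ be the finite set of labels at which $c_{M,\gamma}$ is at most $n_M$. By the $\Delta$-system lemma, there are an uncountable $\Gamma_M\subseteq\om_1$ and a finite set $a_M$ of $M$-labels such that
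\[
\varphi(f_{M,\gamma})=n_M\quad\text{and}\quad b_{M,\gamma}\cap b_{M,\gamma'}=a_M
\]
for all distinct $\gamma,\gamma'\in\Gamma_M$. We deal with the roots $a_M$ first.

\begin{claim}\label{roots}
There are $n<\om$, an $F$-null set $z$, and $M_k\in\calC$ $(k<\om)$ such that:
\begin{enumerate}
\item $n_{M_k}=n$ for all $k$.
\item $M_k\cup\{\pi_{M_k}\}\subseteq M_l$ whenever $k<l$.
\item For each $s\in S\setminus z$, there are only finitely many $k$ with $\ell_{M_k}(s)\in a_{M_k}$.
\end{enumerate}
\end{claim}
\begin{proof}
Take a stationary $\Sigma\subseteq\calC$ on which $n_M$ and $\size{a_M}$ have constant values $n$ and $m$. For $M\in\Sigma$, write $a_M=\{\seq{\rho^M_i,\xi^M_i}\mid i<m\}$, and choose $s^M_i\in S$ with $M$-label $\seq{\rho^M_i,\xi^M_i}$. Shrinking $\Sigma$, we may suppose that $J=\{i<m\mid\rho^M_i=\pi_M\}$ does not depend on $M$. For $i\in m\setminus J$ we have $\rho^M_i\in M$ and $\xi^M_i\ge\delta_M$. By the pressing down lemma for $[N]^\om$, we may also suppose that for these $i$ the function $\rho^M_i=\rho_i$ does not depend on $M$.

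Let $W$ be an ultrafilter over $\Sigma$ which contains $\{M\in\Sigma\mid y\subseteq M\}$ for each countable $y\subseteq N$. For $i\in J$, let $U_i$ be the image of $W$ under $M\mapsto s^M_i$, and choose $h_i\in\calH$ with $\{h_i\ge k\}\in U_i$ for all $k$. Let $h\in N$ be the pointwise maximum of the $h_i$, with $h=0$ if $J$ is empty. The set $z=\{h=\om\}$ is $F$-null.

Now choose $M_k\in\Sigma$ recursively so that:
\begin{itemize}
\item $h\in M_k$, and $h(s^{M_k}_i)\ge k$ for all $i\in J$;
\item $M_j\cup\{\pi_{M_j}\}\cup\{\xi^{M_j}_i\mid i<m\}\subseteq M_k$ for all $j<k$.
\end{itemize}
At each step $W$-almost every $M$ will do. Then (1) and (2) hold.

For (3), fix $s\notin z$ and $i<m$, and consider those $k$ for which $\ell_{M_k}(s)$ is the $i$-th element of $a_{M_k}$. If $i\in J$, then $\pi_{M_k}(s)=\pi_{M_k}(s^{M_k}_i)$, so \eqref{refine} gives $h(s)=h(s^{M_k}_i)\ge k$. This holds for only finitely many $k$, as $h(s)<\om$. If $i\notin J$, then $\rho_i(s)=\xi^{M_k}_i$. This holds for at most one $k$, because $\xi^{M_j}_i<\delta_{M_k}\le\xi^{M_k}_i$ for $j<k$.
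\end{proof}

Put $\gamma_{-1}=\sup_k\delta_{M_k}<\om_1$. Recursively choose $\gamma_k\in\Gamma_{M_k}$ above $\gamma_{k-1}$ so that every label in $b_{M_k,\gamma_k}\setminus a_{M_k}$ has height $>\gamma_{k-1}$. This is possible because the sets $b_{M_k,\gamma}\setminus a_{M_k}$ $(\gamma\in\Gamma_{M_k})$ are pairwise disjoint, while only countably many $M_k$-labels have height $\le\gamma_{k-1}$. Let $f_k=f_{M_k,\gamma_k}$, so that $\varphi(f_k)=n$.

\begin{claim}\label{pointfinite}
For each $s\in S\setminus z$, there are only finitely many $k$ with $f_k(s)\le n$.
\end{claim}
\begin{proof}
Suppose this fails for $s$. By Claim \ref{roots}(3), the set $K$ of all $k$ with $f_k(s)\le n$ and $\ell_{M_k}(s)\notin a_{M_k}$ is infinite. For $k\in K$, write $\ell_{M_k}(s)=\seq{\tau_k,\xi_k}$. If $\xi_k\le\gamma_k$, then this label is in $b_{M_k,\gamma_k}\setminus a_{M_k}$. Hence one of the following holds:
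\begin{itemize}
\item[(a)] $\gamma_{k-1}<\xi_k\le\gamma_k$.
\item[(b)] $\gamma_k<\xi_k$ and $e_{\xi_k}(\gamma_k)\le n$.
\end{itemize}
In both cases $\tau_k(s)=\xi_k>\gamma_{-1}$.

Let $k<l$ be in $K$. Then $\tau_k\in M_l$ by Claim \ref{roots}(2), and $\tau_k(s)>\gamma_{-1}\ge\delta_{M_l}$. The definition of $\ell_{M_l}(s)$ therefore gives $\tau_l\unlhd\tau_k$. Since $\lhd$ is a well-ordering, $\tau_k$ is constant on a final segment of $K$. On that segment $\xi_k=\tau_k(s)$ has a constant value $\xi$. But for a fixed $\xi$, case (a) holds for at most one $k$. Case (b) holds for at most $n+1$ values of $k$, since $e_\xi$ is injective. This is a contradiction.
\end{proof}

Let $g(s)$ be the least $j$ such that $f_k(s)>n$ for all $k\ge j$, and let $g(s)=0$ if there is no such $j$. The sequence $\seq{f_k\mid k<\om}$ is in $N$, so $g\in\Theta$. Put $f=f_{\varphi(g)}$. By Claim \ref{pointfinite}, if $s\notin z$ and $g(s)\le\varphi(g)$, then $f(s)>n=\varphi(f)$. Thus
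\[
\{f\le\varphi(f)\}\cap\{g\le\varphi(g)\}\subseteq z.
\]
If $f=g$, then $\{f\le\varphi(f)\}$ is itself null, and we replace $g$ by any other member of $\Theta$.
\end{proof}

We now pass from $(*)$ to topology. The space in (2) below is an instance of the construction of Gruenhage and Tamano presented in \cite[\S2]{LL}.

\begin{prop}\label{spaces}
Let $\ka$ be uncountable, let $F$ be a $\ka$-complete filter over $S$, and let $\Theta\subseteq{}^S\om$ satisfy $(*)$.
\begin{enumerate}
\item $S(\Theta)^2$ is not ${<}\ka$-tight. In particular $\size{\Theta}\ge\ka$.
\item There is a first countable zero-dimensional $T_1$ space of size $\size{\Theta}$ which is ${<}\ka$-cwH but not cwH, and whose subspaces of size $<\ka$ are all metrizable.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A$ be the set of all $a=\seq{\seq{f,n},\seq{g,m}}\in(\Theta\times\om)^2$ such that $f\ne g$ and the set $z_a=\{f\le n\}\cap\{g\le m\}$ is $F$-null. For $s\in S$, define $\varphi_s:\Theta\to\om$ by $\varphi_s(f)=f(s)$. Then $a\in V_{\varphi_s}^2$ if and only if $s\in z_a$. So $(*)$ and the $\ka$-completeness of $F$ give, respectively:
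\begin{itemize}
\item[(i)] $A\cap V_\varphi^2\ne\emptyset$ for every $\varphi$.
\item[(ii)] For every $B\subseteq A$ of size $<\ka$, there is $\varphi$ with $B\cap V_\varphi^2=\emptyset$.
\end{itemize}
This proves (1).

For (2), let $Z$ be the disjoint union of $\Theta$ and $A$. The points of $A$ are isolated, and the basic neighborhoods of $f\in\Theta$ are
\[
O_k(f)=\{f\}\cup\{a\in A\mid\seq{f,n}\text{ is a coordinate of }a\text{ for some }n\ge k\}.
\]
Then $Z$ is first countable and $T_1$. For $f\ne g$, the sets $O_n(f)$ and $O_m(g)$ meet if and only if $\{f\le n\}\cap\{g\le m\}$ is null. Since $F$ is $\sigma$-complete, $\{f\le n\}$ is non-null for all large $n$. For such $n$ and any $g\ne f$, some $O_m(g)$ misses $O_n(f)$, again by $\sigma$-completeness. Hence $O_n(f)$ is clopen for all large $n$, and $Z$ is zero-dimensional. The set $\Theta$ is closed and discrete, and by (i) its points do not have pairwise disjoint neighborhoods.

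Let $D\subseteq Z$ be closed and discrete, of size $<\ka$. Apply (ii) to the set of those $a\in A$ which involve only functions from $D$. The resulting sets $O_{\varphi(f)}(f)$ $(f\in D\cap\Theta)$ are pairwise disjoint. Removing the closed set $D\cap A$ from each of them, and adding the singletons of the points of $D\cap A$, we separate $D$.

Finally let $Y\subseteq Z$ have size $<\ka$, and apply (ii) to $Y\cap A$. The sets $O_{\varphi(f)}(f)\cap Y$ $(f\in Y\cap\Theta)$ are pairwise disjoint, and all remaining points of $Y$ are isolated. So $Y$ is a topological sum of first countable $T_1$ spaces with at most one non-isolated point each. Such spaces are metrizable, and hence so is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frechet}]
(1) $\Rightarrow$ (2) follows from Proposition \ref{upper}, (2) $\Rightarrow$ (3) is clear, and (1) $\Rightarrow$ (5) is Fact \ref{facts}(4).

For (1) $\Rightarrow$ (4), let $D$ be a closed discrete set of size $\ge\ka$, and fix a base $\{O_k(x)\mid k<\om\}$ at each $x\in D$. For $s\in\p_\ka D$ choose $k_s:s\to\om$ such that the sets $O_{k_s(x)}(x)$ $(x\in s)$ are pairwise disjoint. Take a $\sigma$-complete fine ultrafilter over $\p_\ka D$, and let $k(x)$ be the value of $k_s(x)$ for almost all $s$. Then the sets $O_{k(x)}(x)$ $(x\in D)$ are pairwise disjoint.

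Now suppose (1) fails. Then $\ka^+$ is not $\om_1$-strongly compact either, so some $\ka^+$-complete filter is contained in no $\sigma$-complete ultrafilter. Apply Lemma \ref{test}(1), Proposition \ref{key}, and Proposition \ref{spaces} with $\ka^+$ in place of $\ka$. It follows that (3) and (4) fail. So does (5), because metrizable spaces are cwH.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega2}]
Under CH we have $\om_2^\om=\om_2$. By Lemma \ref{test}(2) and Proposition \ref{key}, some $\Theta$ of size $\le\om_2$ satisfies $(*)$ for the co-bounded filter over $\om_2$. Apply Proposition \ref{spaces} with $\ka=\om_2$.
\end{proof}

To prove Theorem \ref{random}, we replace the ultrafilter in Proposition \ref{upper} by a measure. The use of measures to obtain disjoint neighborhoods goes back to Nyikos \cite{Ny}.

\begin{proof}[Proof of Theorem \ref{random}]
The measure algebra $(\mathbb{B},\nu)$ which adds $\ka$ random reals preserves cardinals and forces $\ka\le2^\om$. So $\ka$ is not $\om_1$-strongly compact in $V[G]$, by Fact \ref{facts}(3).

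Let $\la\ge\ka$. In $V$, let $U$ be a $\sigma$-complete fine ultrafilter over $S=(\p_\ka\la)^V$. In $V[G]$ there is a $\sigma$-additive probability measure $m$, defined on all subsets of $S$, which gives measure $1$ to each member of $U$. We recall Solovay's construction \cite{So}. For a name $\dot x$ of a subset of $S$ and $b\in\mathbb{B}$, the function $s\mapsto\nu(b\wedge\|s\in\dot x\|)$ has a constant value $\nu_{\dot x}(b)$ on a set in $U$. As $U$ is $\sigma$-complete, $\nu_{\dot x}$ is a $\sigma$-additive measure with $\nu_{\dot x}\le\nu$. Its Radon-Nikodym derivative $h_{\dot x}$ names a real, which we take as $m(\dot x^G)$. If $b$ forces that $\dot x$ is the disjoint union of the $\dot x_n$, then $\nu_{\dot x}=\sum_n\nu_{\dot x_n}$ below $b$, so $h_{\dot x}=\sum_n h_{\dot x_n}$ almost everywhere on $b$. Hence $m$ is well defined and $\sigma$-additive. For $x\in U$ we have $h_{\check x}=1$.

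Work in $V[G]$. Let $X$ and $Y$ be sequential, and let $A=\{a_\alpha\mid\alpha<\la\}\subseteq X\times Y$. Suppose $\seq{p,q}$ is in the closure of no subset of $A$ of size $<\ka$. For $s\in S$ choose open sets $O_s\ni p$ and $P_s\ni q$ such that $O_s\times P_s$ misses $\{a_\alpha\mid\alpha\in s\}$. Put
\[
O=\{x\mid m(\{s\mid x\in O_s\})>1/2\},\qquad P=\{y\mid m(\{s\mid y\in P_s\})>1/2\}.
\]
If $x_n\to x\in O$, then $\{s\mid x\in O_s\}\subseteq\bigcup_k\bigcap_{n\ge k}\{s\mid x_n\in O_s\}$, so $x_n\in O$ for all large $n$. Since $X$ is sequential, $O$ is open. The same holds for $P$, and $\seq{p,q}\in O\times P$. If $a_\alpha\in O\times P$, then $\{s\mid a_\alpha\in O_s\times P_s\}$ has positive measure. It therefore contains some $s$ with $\alpha\in s$, contrary to the choice of $O_s$ and $P_s$. Thus $\seq{p,q}\notin\overline{A}$.
\end{proof}

Our results leave the problems of Fleissner and Hamburger open when CH fails. In the model of Theorem \ref{random} the continuum is very large, so we ask:

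\begin{question}
Does Theorem \ref{frechet} remain true if CH is replaced by the assumption that no cardinal $\le2^\om$ is weakly inaccessible?
\end{question}

\section{On products of two Lindel\"of spaces}
It remains to prove Theorems \ref{weak} and \ref{lindelof}. In both proofs we take two subspaces of a Stone-\v Cech compactification with small intersection and look at the diagonal of their product, as in Nov\'ak's example for countable compactness \cite{No}.

The following lemma is a standard consequence of Frol\'\i k's analysis of sums of ultrafilters \cite{F}. We include a proof.

\begin{lemma}\label{split}
For every set $S$, there are disjoint $R_0,R_1\subseteq\beta S$ each of which meets every infinite closed subset of $\beta S$.
\end{lemma}
\begin{proof}
By Kunen \cite{Ku}, there are ultrafilters $p_0$, $p_1$ over $\om$ neither of which is the image of the other under a map from $\om$ to $\om$. Let $R_j$ be the set of $p_j$-limits of those sequences $\seq{u_n\mid n<\om}$ in $\beta S$ for which there is $a:S\to\om$ with $\{a=n\}\in u_n$ for all $n$. Every infinite closed set contains such a sequence, so it meets $R_j$.

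Suppose $u$ is both the $p_0$-limit of $\seq{u_n}$, with associated map $a$, and the $p_1$-limit of $\seq{v_n}$, with associated map $b$. Then $a$ maps $u$ to $p_0$, and $b$ maps $u$ to $p_1$. Assume that for $p_1$-almost all $n$, the map $a$ has a constant value $c(n)$ on a set in $v_n$. Then $\{a=c\circ b\}\in u$, so $c$ maps $p_1$ to $p_0$, which is impossible. Hence $\{a>n\}\in v_n$ for $p_1$-almost all $n$, and so $\{a>b\}\in u$. By symmetry $\{b>a\}\in u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $\ka$ be $\delta$-strongly compact, and let $X$, $Y$ be weakly $\delta$-Lindel\"of. Suppose $\calO$ is an open cover of $X\times Y$ such that, for each $s\in\p_\ka\calO$, some non-empty open box $O_s\times P_s$ misses $\bigcup s$. Take a $\delta$-complete fine ultrafilter $U$ over $\p_\ka\calO$.

There is $p\in X$ each of whose neighborhoods meets $O_s$ for $U$-almost all $s$. Otherwise $X$ is covered by open sets each of which misses almost all $O_s$. Fewer than $\delta$ of them have dense union, and yet this union misses some $O_s$. Choose $q\in Y$ in the same way. A member $Q$ of $\calO$ containing $\seq{p,q}$ then meets $O_s\times P_s$ for almost all $s$. But $Q\in s$ for almost all $s$, a contradiction.

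Conversely, let $F$ be a $\ka$-complete filter over $S$ which is contained in no $\delta$-complete ultrafilter. Let $K\subseteq\beta S\setminus S$ be the set of ultrafilters extending $F$. With $R_0$, $R_1$ as in Lemma \ref{split}, put $X_j=(\beta S\setminus K)\cup R_j$.

Let $\calO$ be a family of open subsets of $\beta S$ covering $X_j$. The closed set $E=\beta S\setminus\bigcup\calO$ misses $R_j$, so it is finite. Since $E\subseteq K$, we can partition $S$ into fewer than $\delta$ pieces, none of which belongs to a member of $E$. The closure of each piece is covered by finitely many members of $\calO$. So fewer than $\delta$ members of $\calO$ cover the dense set $S$, and $X_j$ is weakly $\delta$-Lindel\"of.

If $\seq{u,v}\in X_0\times X_1$, then either $u\ne v$ or $u=v\notin K$. In both cases there are $x\in u$ and $y\in v$ such that $x\cap y$ is $F$-null. The corresponding sets $\overline{x}\times\overline{y}$ form an open cover of $X_0\times X_1$. By the $\ka$-completeness of $F$, any subfamily of size $<\ka$ omits one of the isolated points $\seq{s,s}$. Hence $X_0\times X_1$ is not weakly $\ka$-Lindel\"of.
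\end{proof}

We turn to Theorem \ref{lindelof}. The construction combines two classical devices on the full binary tree of height $\cont=2^\om$. Michael's use of Bernstein sets \cite{M} handles long branches. The distinction between left and right, as in the Sorgenfrey line, handles perfect subtrees.

Fix distinct points $z_\alpha\in{}^\om2$ $(\alpha<\cont)$. Fix also a partition of ${}^\om2$ into Bernstein sets $B_0$ and $B_1$, so that both meet every uncountable closed set. Their indices are read modulo $2$. Let $D={}^\cont2$, with the discrete topology.

For a binary sequence $x$ of length $\lh(x)\le\cont$, let $[x]=\{y\in D\mid x\subseteq y\}$. For $\alpha<\lh(x)$, let
\[
C(x,\alpha)=[x\res\alpha]\setminus[x\res(\alpha+1)]
\]
be the set of points which leave $x$ at level $\alpha$. For $\gamma<\lh(x)$, $i<2$ and $\sigma\in{}^{<\om}2$, let
\[
W(x,\gamma,i,\sigma)=\bigcup\{C(x,\alpha)\mid\gamma\le\alpha<\lh(x),\ x(\alpha)=i,\ \sigma\subseteq z_\alpha\}.
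\]

Let $u\in\beta D\setminus D$. There is a unique sequence $x_u$ of non-zero limit length such that $[x_u]\notin u$ and $[x_u\res\gamma]\in u$ for all $\gamma<\lh(x_u)$. Indeed, if $y$ is the coordinatewise limit of $u$, then $x_u$ is the shortest initial segment $x$ of $y$ with $[x]\notin u$. No principal ultrafilter has such a sequence.

For each $n$, the finitely many sets $W(x_u,0,i,\sigma)$ with $i<2$ and $\sigma\in{}^n2$ partition $D\setminus[x_u]$. Hence there are unique $i_u<2$ and $r_u\in{}^\om2$ such that
\begin{equation}\label{type}
W(x_u,\gamma,i_u,r_u\res n)\in u\quad\text{for all }\gamma<\lh(x_u)\text{ and }n<\om.
\end{equation}
For $j<2$, define the subspace
\[
X_j=D\cup\{u\in\beta D\setminus D\mid r_u\in B_{i_u+j}\}
\]
of $\beta D$. Since $X_0\cap X_1=D$, the set $\{\seq{y,y}\mid y\in D\}$ is the trace on $X_0\times X_1$ of the diagonal of $(\beta D)^2$. It is therefore closed. It consists of isolated points and has size $2^\cont$. So Theorem \ref{lindelof} follows from the next proposition.

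\begin{prop}
$X_0$ and $X_1$ are Lindel\"of.
\end{prop}
\begin{proof}
Fix $j<2$ and a family $\calO$ of open subsets of $\beta D$ covering $X_j$. Call $A\subseteq D$ \emph{small} if $\overline{A}\cap X_j$ is covered by countably many members of $\calO$. Singletons are small, and the small sets are closed under subsets and finite unions. We have to show that $D$ is small.

\begin{claim}\label{local}
Let $x$ have non-zero limit length, let $i<2$, and let $r\in B_{i+j}$. Then $W(x,\gamma,i,r\res n)$ is small for some $\gamma<\lh(x)$ and $n<\om$.
\end{claim}
\begin{proof}
The closures of the sets $W(x,\gamma,i,r\res n)$ form a downward directed family of compact sets. Any $u$ in their intersection is non-principal and satisfies $\seq{x_u,i_u,r_u}=\seq{x,i,r}$, so it belongs to $X_j\subseteq\bigcup\calO$. By compactness, one of these closures is contained in $\bigcup\calO$, and is then covered by finitely many members of $\calO$.
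\end{proof}

\begin{claim}\label{branch}
Let $\gamma\le\lh(x)$, and suppose that $C(x,\alpha)$ is small whenever $\gamma\le\alpha<\lh(x)$. Then $[x\res\gamma]\setminus[x]$ is small.
\end{claim}
\begin{proof}
We argue by induction on $\eta=\lh(x)$. The case $\eta=\gamma$ and the successor step are immediate, so let $\eta>\gamma$ be a limit ordinal. By Claim \ref{local}, there are countably many small sets $W_n=W(x,\gamma_n,i_n,\sigma_n)$ such that, for each $i<2$, the open set
\[
G_i=\{r\in{}^\om2\mid\sigma_n\subseteq r\text{ for some }n\text{ with }i_n=i\}
\]
contains $B_{i+j}$.

Suppose $\cf(\eta)=\om$, and take $\eta_k>\gamma$ increasing to $\eta$. Let $u\in X_j$ contain $[x\res\gamma]\setminus[x]$. Either $u$ contains one of the sets $[x\res\gamma]\setminus[x\res\eta_k]$, which are small by induction, or $u$ is non-principal and $x_u=x$. In the second case $r_u\in G_{i_u}$, so $u$ contains some $W_n$ by \eqref{type}. Thus every such $u$ contains a member of a fixed countable family of small sets, as required.

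Suppose $\cf(\eta)>\om$. The complement of $G_i$ is closed and misses a Bernstein set, so it is countable. Since the $z_\alpha$ are distinct, there is $\zeta<\eta$, above $\gamma$ and all the $\gamma_n$, such that $z_\alpha\in G_0\cap G_1$ whenever $\zeta\le\alpha<\eta$. By induction $[x\res\gamma]\setminus[x\res\zeta]$ is small. So it is enough to show that each $u\in X_j$ containing $[x\res\zeta]\setminus[x]$ contains some $W_n$.

Let $\eta'\le\eta$ be least with $[x\res\eta']\notin u$. Then $\eta'>\zeta$. If $\eta'=\alpha+1$, then $C(x,\alpha)\in u$, and this set is contained in some $W_n$ because $z_\alpha\in G_{x(\alpha)}$. If $\eta'$ is a limit ordinal, then $u$ is non-principal and $x_u=x\res\eta'$. As $u\in X_j$, there is $n$ with $i_n=i_u$ and $\sigma_n\subseteq r_u$. By \eqref{type}, $u$ contains $W(x\res\eta',\gamma_n,i_n,\sigma_n)$, which is a subset of $W_n$.
\end{proof}

Assume now that $D$ is not small, and let $T$ be the set of all $t$ such that $[t]$ is not small. It is non-empty and closed under initial segments. Each $t\in T$ has length $<\cont$ and has an immediate successor in $T$. Say that $t$ \emph{splits} if both its immediate successors are in $T$.

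Every $t\in T$ has an extension which splits. Otherwise the extensions of $t$ in $T$ form a chain. Its union $x$ is not in $T$, since $T$ has no maximal element. So $[x]$ is small, and so is $C(x,\alpha)$ whenever $\lh(t)\le\alpha<\lh(x)$. By Claim \ref{branch}, $[t]$ is small, contrary to $t\in T$.

For $\sigma\in{}^{<\om}2$, let $T_\sigma$ be the set of splitting nodes $t$ with $\sigma\subseteq z_{\lh(t)}$. We choose $s_n,t_n\in T$ and $\sigma_n\in{}^n2$ so that $T_{\sigma_n}$ is dense above $s_n$, meaning that every extension of $s_n$ in $T$ has an extension in $T_{\sigma_n}$. Start with $s_0=\sigma_0=\emptyset$. Given $s_n$ and $\sigma_n$, take $t_n\in T_{\sigma_n}$ extending $s_n$. The set $T_{\sigma_n}$ is the union of the two sets $T_\sigma$ for which $\sigma$ is an immediate successor of $\sigma_n$. One of these is dense above some $s_{n+1}\in T$ extending $t_n{}^\frown\seq{n\bmod2}$. Let $\sigma_{n+1}$ be the corresponding $\sigma$.

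Put $x=\bigcup_n t_n$ and $r=\bigcup_n\sigma_n$, and choose $i<2$ with $r\in B_{i+j}$. By Claim \ref{local}, some set $W(x,\gamma,i,r\res k)$ is small. Take $n\ge k$ with $n\equiv i\pmod2$ and $\lh(t_n)\ge\gamma$. Then $x(\lh(t_n))=i$ and $r\res k\subseteq z_{\lh(t_n)}$, so
\[
[t_n{}^\frown\seq{1-i}]=C(x,\lh(t_n))\subseteq W(x,\gamma,i,r\res k).
\]
The left-hand side is not small, because $t_n$ splits. This contradiction shows that $D$ is small.
\end{proof}

In the Cohen extension, the supremum of the Lindel\"of degrees of products of two Lindel\"of spaces is the least $\om_1$-strongly compact cardinal, and Usuba \cite{U1} asked whether this holds in ZFC. Theorem \ref{lindelof} does not settle that question, and we do not know how to take the next step.

\begin{question}
Does ZFC prove that there are two Lindel\"of spaces whose product has Lindel\"of degree greater than $2^{2^\om}$?
\end{question}

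\end{document}
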